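# The competitive ratio of online graph exploration lies between 7 and 1128

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic 1128-competitive algorithm for exploring arbitrary weighted undirected graphs. The only previous analysis giving a constant for all graphs yields 72,576. We also show that no deterministic algorithm has competitive ratio below 7, even on planar graphs. The previous lower bound was 4.

## 1. Introduction

An agent starts at a vertex of an unknown connected undirected graph G with nonnegative edge weights w. On first visiting a vertex, it learns the identifiers of the neighbours and the weights of the incident edges. It must visit all vertices and return to the start. Its cost is compared with the length OPT of a shortest such tour. We write MST for the weight of a minimum spanning tree, so MST ≤ OPT. The model is due to Kalyanasundaram and Pruhs [9].

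**Known upper bounds.** Nearest Neighbour is O(log n)-competitive [12]. Ratio 16 is known for planar graphs [9], and a constant ratio for bounded genus [11]. Baligács, Disser, Heinrich and Schweitzer [5] proved a constant ratio, depending on H, for H-minor-free graphs, and ratio 16(1+2g/3) for genus g.

For general graphs, Baligács [3] and Klimm [10] obtained O(log n/log log n). Baligács, Coester and Zbysiński [4] then obtained a constant. Their main theorem does not state its value. Their Observation 5, Lemmas 6 and 8 and Theorem 9, with the smallest admissible parameters α=64 and δ=323, give 2·648·56 = 72,576.

**Known lower bounds.** The deterministic lower bound rose from 5/2 [7] to 10/3 [6], and recently to 4 [2].

We improve both sides.

**Theorem 1.** There is a deterministic polynomial-time algorithm that explores every graph at cost at most 1128·MST.

**Theorem 2.** No deterministic algorithm has competitive ratio less than 7, even on planar graphs.

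Thus for every nonplanar H, the optimal ratio on H-minor-free graphs lies in [7, 1128], as it does on general graphs. On planar graphs it lies in [7, 16]. Theorem 1 improves [4] by a constant factor of about 64. It does not improve the specialised upper bounds for planar graphs or small genus.

**Techniques and credit.** Theorem 1 builds on three ideas of [4]: clusters arranged in paths with active ends, separated edge families, and tree exchanges. A related exchange argument appears in [8]. The new ingredients are a sharper lightness lemma, proved by counting branch vertices of a 2-core, and a token scheme that amortises the agent's movement.

Theorem 2 uses recursive blocks, two indistinguishable entry edges and three-way branchings, as do the constructions in [2, 6, 7]. It also uses accounting familiar from linear search [1]. The new ingredients are:

- a gadget that forces the agent to return to many postponed vertices;
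- an extremal argument that turns any small gain into a full recursion.

The proofs are self-contained.

## 2. A lightness lemma

In Sections 2 and 3, all weights are zero or powers of two. Two vertices are *a-close at scale W* if they are joined by a path of length at most aW whose edges all have weight less than W. Every vertex is close to itself.

**Lemma 3.** Let ρ>4, and let F be a set of positive-weight edges e=p_e q_e. Let B_e be the set of vertices that are ρ-close to p_e at scale w(e). Suppose that, for each W, the edges of F of weight W satisfy:

- (a) their sets B_e are pairwise disjoint;
- (b) they have a strict linear order ≺ such that q_e∈B_f implies f≺e.

Then w(F) ≤ (ρ+1)/(ρ−4) · MST.

*Proof.* Order all edges of G by weight. Within each weight, put the edges of F first, in the order ≺. Let T be the tree that Kruskal's algorithm produces in this order, and let F′=F∖T. We may assume F′≠∅.

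We process the edges of F′ in order, modifying the spanning tree T. We maintain the following invariant, which holds initially:

> For every unprocessed e∈F′, the T-path between its ends consists of edges preceding e.

Let H be the 2-core of the union of T and the unprocessed edges, obtained by repeatedly deleting vertices of degree at most one. A *branch vertex* is a vertex of degree at least three in H. If k≥1 edges are unprocessed, then H has |V(H)|+k−1 edges and minimum degree at least two. It therefore has at most 2k branch vertices. Each step below deletes one edge from the union, so H only shrinks and no branch vertex is ever created.

Let e be the next edge, of weight W, and follow the T-path from p_e to q_e. Any edge f of weight W on this path belongs to F and satisfies f≺e. By (a) and (b), neither end of f lies in B_e. Also q_e∉B_e, by (b). So the path has a first vertex outside B_e and reaches it using only edges lighter than W. This initial part therefore has length greater than ρW.

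Adding e gives an arc of the fundamental cycle of e, of length greater than (ρ+1)W, whose interior vertices lie in B_e. Let j_e be the current number of branch vertices in B_e. The arc has a subarc of length at least (ρ+1)W/(j_e+1) whose interior vertices have degree two in H.

Choose an edge g of this subarc, possibly g=e, and replace T by T+e−g. The whole subarc disappears from H. The invariant persists, because each new tree path lies in the union of the old path and the fundamental cycle of e. Summing the decreases of w(H) gives

$$(\rho+1)\sum_{e\in F'}\frac{w(e)}{j_e+1}\le \mathrm{MST}+w(F').\tag{1}$$

By (a), the sum of j_e over the edges of weight W is at most the number of branch vertices present when the first of them is processed. This is at most 2|{f∈F′ : w(f)≥W}|. Multiplying by W and summing over powers of two gives Σ w(e)j_e ≤ 4w(F′).

By Cauchy–Schwarz, the sum in (1) is at least w(F′)/5. Hence w(F′) ≤ 5·MST/(ρ−4). Finally, w(F∖F′) ≤ MST. ∎

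## 3. The upper bound

We prove the bound 564·MST when all weights are zero or powers of two. Rounding positive weights up at most doubles MST, so Theorem 1 follows.

### 3.1 The algorithm

A *boundary edge* has a visited end, its *tail*, and an unvisited end, its *head*. To *take* it is to traverse it and so visit its head for the first time.

A vertex v is *a-clear at scale W* if all vertices a-close to v have been visited. The agent can test this by a shortest-path search through visited vertices. Once v is a-clear, every path witnessing a-closeness to v is known and lies in the visited graph.

Each scale W, including W=0, has its own data structure. In it, all edges have weight W, and closeness and clearness refer to W.

- A *bag* has a centre and contains some boundary edges whose tails are 14-close to the centre. Bags are disjoint and never gain edges after their creation.
- Bags are arranged in sequences called *chains*. Consecutive bags are joined by a *link*.
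- A *young* chain has one bag and one *token*. Every other chain is *old* and has two tokens, one at each end. If an old chain has only one bag, both tokens are in that bag.
- A token is either *free* or *holds* an edge that has been taken.

When a vertex z is first visited, perform the following *update* at each scale.

1. **Remove** the edges with head z from their bags.
2. **Join.** While two tokens of different chains hold edges whose heads are 20-close, with at least one head 20-clear, link the two chains at these tokens' ends. Each of the two tokens is destroyed if its chain was old. If its chain was young, it keeps its edge and becomes an end token of the new chain. The new chain is old.
3. **Release.** Every token holding an edge with a 20-clear head releases that edge and becomes free.
4. **Advance.** While a free token is in an empty bag, delete the bag and move the token across the link to the next bag. If there is no next bag, delete the chain and its tokens.

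There are two kinds of *job*, each with a *base* vertex.

- A boundary edge that is in no bag and has a 14-clear tail is a job. Its base is the vertex whose visit made the tail 14-clear.
- A free token whose bag contains an edge with a 14-clear tail is a job. Its base is the most recent vertex whose visit did one of three things: made the token release an edge, removed an edge from its bag, or made the tail of an edge in its bag 14-clear.

The algorithm calls the following procedure at the start vertex.

**Explore(z).** Perform the update for z. Then repeat the following while some job has base z.

1. If the job is an edge e, create a bag centred at its tail. Put in it all boundary edges of that weight that are in no bag and whose tails are 14-close to the centre. Make this bag a young chain whose token holds e. Call e *initial*.
2. If the job is a token, consider the edges of its bag with 14-clear tails. Let e be one whose tail is nearest to z in the visited graph, and let the token hold e.
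3. Walk to the tail of e by a shortest path in the visited graph, take e, and call Explore at its head. Then retrace the route to z.

**Lemma 4.** The algorithm visits every vertex and returns to the start in polynomial time.

*Proof.* Each iteration visits a new vertex, and the bookkeeping is polynomial. A job can arise only at a first visit, and its base is then the vertex being visited. A base can change only to the vertex being visited. Explore(z) does not return while a job has base z. So no job exists at termination.

Suppose that a boundary edge remains, and let e be a lightest one. At scale w(e), every visited vertex is 20-clear, since otherwise a lighter boundary edge would exist. If e is in no bag, it is a job. Otherwise the tokens of its chain are free by Release, and their bags are nonempty by Advance, so they are jobs. Both cases are contradictions. ∎

### 3.2 Counting edges and movement

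Fix a scale W. Let I_W be the set of initial edges, and put r=|I_W|. Let N be the number of other edges taken at this scale. Let q be the number of tokens that held a non-initial edge when their young chain was joined.

Scan the released edges in order of release, breaking ties arbitrarily. Select an edge if its head is not 20-close to the head of an edge already selected. Let Y_W be the selected set.

**Lemma 5.** N+q ≤ 2|Y_W|.

*Proof.* Suppose that e precedes f in the scan and that their heads are 20-close. When e is released, its head is 20-clear, so f has already been taken. Both edges are therefore held at the end of the Join step of that update. Since no further join is possible, they are held by the two tokens of one old chain.

It follows that each selected edge excludes at most one later edge. It also follows that an edge released in a young chain is selected and excludes nothing. Each of the q tokens released its initial edge while its chain was young. So there are at most 2|Y_W|−q released edges.

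Each non-initial edge is preceded by a distinct release, namely that of its token's previous edge. Hence N ≤ 2|Y_W|−q. ∎

**Lemma 6.** The movement for the jobs at scale W costs at most (74|I_W|+200|Y_W|)W.

*Proof.* All lengths below are given as multiples of W. Set ℓ(e)=1 for an initial edge and ℓ(e)=15 for any other taken edge. This bounds the distance from the head of e to the centre of its bag. A link created by tokens holding e and f receives length ℓ(e)+20+ℓ(f), which bounds the distance between the two centres.

The outward trip for an initial edge has length at most 15.

Now consider a token job with base z, and let f be the token's previous edge. First suppose that the visit of z neither released f nor removed an edge from the token's bag. Then that visit made the tail of an edge in the bag 14-clear. This edge is still available, since its removal would have changed the base. The outward trip has length at most 15.

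In the remaining case, z is within 20+ℓ(f) of the centre of the bag that the token occupied at the start of that update. The token may have crossed some links during that update, but has not moved since. The outward trip has length at most

20 + ℓ(f) + (length of those links) + 15.

Each link is crossed at most once, and each crossing is charged to at most one job. At most r links are created, because only initial edges create chains and each join reduces the number of chains.

A term ℓ(f) occurs either after f is released or in a link created while f is held. It occurs at most once, unless f is held when a young chain is joined, in which case it occurs at most twice. These terms therefore total at most 2r+15N+15q.

By Lemma 5, the outward trips total at most

15r + 35N + 20r + (2r+15N+15q) ≤ 37r + 50(N+q) ≤ 37r + 100|Y_W|.

The return trips double this. ∎

### 3.3 Proof of Theorem 1

Scale zero costs nothing. Let I and Y be the unions of the sets I_W and Y_W over positive W.

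**Apply Lemma 3 to I**, with ρ=7 and p_e the tail of e. When an initial edge e is taken, every vertex 14-close to its tail has been visited. Every boundary edge of the same weight at such a vertex is then in a bag, and stays there while it is a boundary edge. So the tails of the edges in I_W are pairwise not 14-close, which gives (a).

If the head of e lies in B_f, then it was visited before f was taken. The reverse order of taking therefore gives (b). Hence w(I) ≤ (8/3)·MST.

**Apply Lemma 3 to Y**, with ρ=10 and p_e the head of e. The selection rule gives (a). The tail of e is 14-clear when e is taken, so if it lies in B_f, then f was taken before e. The order of taking therefore gives (b). Hence w(Y) ≤ (11/6)·MST.

By Lemma 6, the total cost is at most (74·8/3 + 200·11/6)·MST = 564·MST. ∎

## 4. The lower bound

Fix ε∈(0,1) and put R=7−ε. Against a deterministic algorithm we may build the graph adaptively. The only restriction is that the edges at a vertex are fixed when it is first visited.

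### 4.1 Passages

A *passage* is an adversary strategy that presents a connected weighted graph to an agent starting at an *entry* s. After boundedly many first visits, it declares the vertex t≠s just reached to be the *exit* and fixes the whole graph. The passage is then *finished*, although some vertices may remain unvisited. Until then, the agent always sees an unvisited vertex.

We require that only finitely many graphs can arise. Each must have dist(s,t)>0 and a plane drawing with s and t on a common face.

For a finished passage, define:

- A, the agent's cost in the passage until it first reaches t;
- S, the distance from s to t;
- P, the length of a shortest walk from s to t that visits all vertices.

A *c-passage* is a passage that guarantees

$$A+cS\ge RP$$

for every behaviour of the agent. A c-passage is also a c′-passage for every c′>c. A single unit edge is an (R−1)-passage.

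An unfinished passage can be *frozen*: we simulate some continuation that finishes it and fix the resulting graph. Its exit is still unvisited, so we may attach further edges there. A frozen passage never counts as finished.

**Proposition 7.** A 0-passage exists.

*Proof of Theorem 2 from Proposition 7.* Attach two 0-passages to the start vertex. Whenever one is finished, attach a new one at its exit. After n passages are finished, freeze the two unfinished ones and join their exits by an edge of weight zero. The result is a cycle of passages, which is planar.

Let P_1,…,P_n be the values of the finished passages, and let M be the largest possible value of P. The agent pays at least RΣP_i, whereas OPT ≤ ΣP_i+2M. The P_i are bounded away from zero. Letting n→∞ and then ε→0 proves the theorem. ∎

It remains to prove Proposition 7. Let c be the infimum of all c′ for which a c′-passage exists, and suppose for a contradiction that c≥0. Then 0≤c<6. We will build a passage with a parameter below c.

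Let η>0 be a small number, chosen after all other parameters. Take a (c+η)-passage and scale it so that P≤η always. We call its copies *pieces*.

A *ray* is a series of pieces that is extended by a new piece whenever its last piece is finished. Its *length* is the sum of the values S of its finished pieces.

The new passage consists of rays and some additional *plain edges*. We also specify an offline walk from entry to exit that visits all vertices and passes through each piece once, at that piece's cost P. Define:

- X, the agent's *extra cost*, incurred on plain edges or in pieces that are already finished;
- Λ, the total length of all rays;
- Q, the length of the offline walk on plain edges.

Both Λ and the number of frozen pieces will be bounded independently of η. Summing the guarantees of the finished pieces therefore gives, for the new passage,

$$A+cS-RP\ \ge\ \Pi-O(\eta),\qquad\text{where }\ \Pi:=X+cS-c\Lambda-RQ.\tag{2}$$

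We call Π the *profit*. We will bound it below by a positive number independent of η.

### 4.2 Forks

A *fork of scale w≥η* starts at a vertex s that the agent has just reached. It has a *centre* from which rays grow. At some moment the fork *commits*:

- a longest ray becomes the *main ray* and continues to grow;
- the last piece of each other ray is frozen;
- an edge uv of weight zero is added.

The type of fork depends on c.

**Type A (c<4).** The centre is s and has three rays. The vertices u and v are the exits of the two frozen pieces. The offline walk goes round the resulting cycle and then along the main ray.

**Type B (c≥4).** The vertex s has two new neighbours, joined to it by plain edges of weight w. The first one visited becomes the centre and has two rays. The other is u. The vertex v is the exit of the frozen piece. The offline walk goes from s through u and v, back along that ray to the centre, and then along the main ray.

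A *run* is a maximal sequence of consecutive finishings of pieces on the same ray. Let Z be twice the sum, over all runs so far, of the length of the run's ray just before that run. Between two runs on one ray, the agent walks back along it and out again. So its extra cost on the rays is at least Z, plus the length of each ray that it has left since its last run on it.

Write the ray lengths as a≥b≥b′ in type A, and as a≥b in type B. A *record time* is a moment when a piece is finished and its ray is then a longest ray. The fork commits, with that ray as its main ray, at the first record time at which

$$Z+2a-3b-b'\ge w\quad\text{(type A)},\qquad Z+2a-(c-3)b\ge(6-c)w\quad\text{(type B)}.\tag{3}$$

To *stop* means to freeze the last piece of the main ray and make its exit the exit of the entire new passage. While the fork is the current one, we stop in either of two situations:

- The agent visits v after the commitment.
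- In type B, the agent visits u before the commitment. We then commit at once and stop.

The profit of a fork is the expression Π restricted to that fork.

**Lemma 8.** There is an absolute constant K such that all rays have length at most Kw up to and including the moment of commitment. If we stop in the fork, its profit is at least εw.

*Proof.* Scale so that w=1.

**Type A: length.** For each run, record the length that it has reached. Sort these numbers as x_1≥x_2≥…, padding with zeros. Their sum is Z/2+a+b+b′, and b≤x_2 and b′≤x_3. So at every record time at which (3) fails,

$$2x_1+2(x_4+x_5+\cdots)<3x_2+x_3+1.\tag{4}$$

We use the following observation. If λ>0 and x_2≥λx_1−O(1) at all such times, then x_{j+1}≥λx_j−O(1) for every j at all such times. Indeed, for x_j>0, look back to the first moment when a ray had length at least x_j. That was a record time. All other numbers in the list at that moment were final and smaller than x_j, hence at most the present x_{j+1}.

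We apply this twice, with absolute implied constants.

- By (4), x_2≥x_1/2−O(1). Hence x_4≥x_3/2−O(1).
- Substituting this in (4) gives x_2≥(2/3)x_1−O(1). Hence x_{j+1}≥(2/3)x_j−O(1) for all j.

In particular, x_4+x_5+x_6≥(4/3)x_3−O(1). Now (4) yields

2x_1 ≤ 3x_2 − (5/3)x_3 + O(1) ≤ (17/9)x_2 + O(1).

Since x_2≤x_1, we get x_1=O(1). The piece that causes the commitment adds at most η≤1.

**Type A: profit.** Take a, b, b′ and Z at the commitment. The extra cost by then is at least Z+b+b′. To visit v and then reach the exit, the agent crosses the main ray backwards and forwards, and travels from the centre to v and back. This adds at least 2a+2b′. Also S−Λ≥−b−b′ and Q=0. Thus

Π ≥ Z+2a+(1−c)b+(3−c)b′ ≥ Z+2a−3b−b′ ≥ 1.

**Type B: length.** We claim that, up to and including the commitment,

$$b\le2\quad\Longrightarrow\quad Z\ge(c-4)(b-1).\tag{5}$$

This is trivial for b≤1. Otherwise, look back to the first moment when a ray had length at least b. The other ray then had some length b_0<b, and (3) failed. Hence (c−3)b_0 > 2(b−1)+(c−4). A later run extended that other ray, so

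Z ≥ 2b_0 ≥ (2/3)·(2(b−1)+(c−4)) ≥ (c−4)(b−1).

Here we used 0≤c−4≤2 and 0≤b−1≤1. This proves (5).

If a ray reaches length 2 before the fork has committed, then at that moment b<2, and (5) gives

Z+2a−(c−3)b ≥ 8−c−b ≥ 6−c.

So the fork commits by that moment, with b<2 and a≤3.

**Type B: profit.** We have S−Λ≥1−b and Q=1. Both u and v are at distance at least min(b,2)=b from the centre.

If the fork commits by (3) and the agent then visits v, we have X≥1+Z+b+2a+2b. Therefore

Π ≥ Z+2a−(c−3)b−(6−c)+ε ≥ ε.

If the agent visits u before the commitment, it has traversed plain edges at least three times and has left both rays. It must still return to the centre and cross the main ray. So X≥3+(Z+a+b)+b+a. Using a≥b and (5),

Π ≥ Z−(c−4)(b−1)+ε ≥ ε. ∎

### 4.3 Forcing the agent to return

Put L=2 if c≥2, and L=3 otherwise. Then

$$2L+1+c\ge7\qquad\text{and}\qquad 2L+3+2c-cL\ge7.\tag{6}$$

Choose an integer k with σ:=L/k≤ε/4, and put K′=12K+7. Choose positive scales w_1,…,w_k such that

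$$K'\sum_i w_i\le\sigma,\qquad \varepsilon w_j\ge2K'\sum_{i<j}w_i\quad\text{for all }j.$$

None of these choices depends on η.

The new passage consists of forks of scales w_1,…,w_k in series. If the main ray of fork j reaches length at least σ without a stop, we attach no further piece to it and start the next fork at its tip. Fork j is then no longer current.

We call this main ray *stretch j*. By Lemma 8, the fork has already committed. Its vertex v, now written v_j, is still unvisited. The fork's profit is at least −2cKw_j−Rw_j ≥ −K′w_j.

If we stop in fork j, the profits of the forks add, and Lemma 8 gives

$$\Pi\ge\varepsilon w_j-K'\sum_{i<j}w_i\ge\varepsilon w_1/2.\tag{7}$$

Otherwise the agent reaches the tip h of stretch k. Give h a further k+1 new neighbours, joined to it by plain edges of weight 1. When the agent first visits such a neighbour y, proceed as follows.

- If some v_j is neither visited nor *hit*, choose the largest such j. Add an edge yv_j of weight zero, and call v_j hit.
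- Otherwise declare y to be the exit. Join it by edges of weight zero to all the new neighbours of h that are still unvisited.

The offline walk passes through the forks and then along the edge from h to the exit. It visits the other new neighbours of h at no cost.

This strategy is a passage. The ray lengths are bounded, so only finitely many graphs arise. For planarity, first regard each piece as an edge. Draw the route through the centres, the main rays and the exit horizontally. Draw the rest of each fork above this line, and the connections from h to the hit vertices as nested arcs above it. The unused neighbours of h form parallel paths from h to the exit. The entry and exit lie on the outer face, and substituting the pieces for their edges preserves this.

**Lemma 9.** If we never stop, then X+cS−cL ≥ 7−2σ.

*Proof.* Suppose that v_j is never hit. Then the agent visits it after completing stretch j and before reaching the exit. No v_i with i≤j is hit before that visit, nor between that visit and the agent's next arrival at h. Throughout this period, stretch j separates v_j from everything beyond the stretch. So the agent crosses stretch j backwards and then forwards, at extra cost at least 2σ.

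Each hit costs 1≥2σ on an edge leaving h, and the step to the exit costs 1. Thus X≥2L+1 always, and X≥2L+2−2σ if there is a hit.

If there is a hit, let j be the index of the last one, which is also the smallest hit index. Put d=(k−j+1)σ.

*Case 1: there is no hit, or d≤1.* An edge at h then bypasses stretches of nominal total length at most 1, so S≥L+1. The first inequality in (6) gives the claim.

*Case 2: d>1.* After the last hit, the agent must return to h. It either enters h along a unit edge or crosses all of the stretches j,…,k. This costs at least 1.

That cost has not yet been counted. The unit edges were counted only in the direction away from h, and the counted crossings of stretches with index above j took place before the last hit. Hence X≥2L+3−2σ. Also S≥2, so the second inequality in (6) gives the claim. ∎

If we never stop, then Λ≤L+kη+2KΣw_i and Q≤1+Σw_i. Lemma 9 gives

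$$\Pi\ge7-2\sigma-R-K'\sum_i w_i-O(\eta)\ge\varepsilon/4-O(\eta).\tag{8}$$

Put π=min(εw_1/2, ε/4), which does not depend on η. By (2), (7) and (8), for sufficiently small η the new passage always satisfies

A+cS−RP ≥ π/2 and S ≤ 6.

It is therefore a (c−π/12)-passage, contradicting the definition of c. Hence c<0, and a 0-passage exists. This proves Proposition 7 and Theorem 2. ∎
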